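\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Total Betti Numbers of Nilpotent Lie Algebras in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixmier proved in 1955 that the cohomology of an $n$-dimensional nilpotent Lie algebra has total dimension at least $2n$. We show that in characteristic two the total dimension is at least $2^{n^{1-o(1)}}$, with no hypothesis on the nilpotency class, the center, or the existence of a grading. The exponent $1$ is optimal, and the statement is false in characteristic zero. The proof twists the Chevalley--Eilenberg differential by an exact two-form and deforms the result to a periodic complex which is exact off a point.
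\end{abstract}

\keywords{nilpotent Lie algebras, total Betti numbers, periodic complexes, characteristic two}
\subjclass[2020]{17B56 (primary), 17B30, 17B50, 13D22 (secondary)}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main Results}
Let $\fg$ be a nilpotent Lie algebra of dimension $n\ge 1$ over a field $\kk$, and let
\[ b(\fg) := \sum_{i=0}^n \dim_{\kk} H^i(\fg,\kk) \]
be its total Betti number. Clearly $b(\fg)\le 2^n$. It is a classical problem to decide how fast $b(\fg)$ must grow with $n$.

In \cite{Dix} Dixmier shows that $\dim H^i(\fg,\kk)\ge 2$ for $0<i<n$, so that $b(\fg)\ge 2n$. Deninger and Singhof \cite{DS} give lower bounds which depend on a grading of $\fg$. We know of no earlier superlinear bound, over any field, which applies to all nilpotent Lie algebras. In characteristic zero the growth can be far from exponential. By Kostant's theorem \cite{Kos}, the strictly upper triangular $N\times N$ matrices have total Betti number $N!$, which is $2^{O(\sqrt n\log n)}$.

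We solve the problem in characteristic two, up to a factor $n^{o(1)}$ in $\log b(\fg)$.

\begin{Thm}\label{Thm:main}
Let $\fg$ be a nilpotent Lie algebra of dimension $n$ and class $c$ over a field of characteristic two. If $J\ge 2$ is an integer with $2^J>c$, then
\[ \log_2 b(\fg)\ \ge\ \frac{n}{4J^2\, 2^{\sqrt{8J\log_2 J}}} . \]
In particular, uniformly in $\fg$ and in the field,
\[ b(\fg)\ \ge\ 2^{\,n^{1-o(1)}} \qquad (n\to\infty). \]
\end{Thm}

The second assertion follows from the first by taking $J=\lceil \log_2 n\rceil$, since $c\le n-1$ when $n\ge 3$.

The loss in the exponent disappears for restricted Lie algebras, and hence for the Lie algebras of unipotent algebraic groups.

\begin{Thm}\label{Thm:res}
Let $\fg$ be a nilpotent Lie algebra of dimension $n$ over a field of characteristic two. Suppose that $(\ad x)^2$ is an inner derivation for every $x\in\fg$. Then $b(\fg)\ge 2^{n/3}$.
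\end{Thm}

Theorem \ref{Thm:main} also has a consequence over the integers. Whenever the rational cohomology is small, there must be a large amount of $2$-torsion.

\begin{Cor}\label{Cor:Z}
Let $L$ be a nilpotent Lie ring whose additive group is $\ZZ^n$. Let $r$ be the rank of $H^*(L,\ZZ)$, and let $t$ be the minimal number of generators of its $2$-primary torsion subgroup. Then $r+2t\ge 2^{\,n^{1-o(1)}}$.
\end{Cor}

Indeed, $r+2t=b(L/2L)$ by the universal coefficient theorem.

The main step in the proof of Theorem \ref{Thm:main} is Proposition \ref{Prop:orbit}. It bounds $b(\fg)$ from below when $\fg$ acts with large rank on an abelian ideal. When that rank is small, a subalgebra of small codimension has a large center. We combine these two alternatives along the lower central series. Our one non-elementary input is an inequality of VandeBogert \cite{V} for tensor squares, recalled in Lemma \ref{Lem:square}.

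We do not know whether $b(\fg)\ge C^n$ holds with a constant $C>1$ for all nilpotent $\fg$ in characteristic two. The problem over fields of other characteristics is not addressed here.

\subsection{Conventions}
From now on $\kk$ has characteristic two, and all Lie algebras are finite dimensional. Betti numbers and the nilpotency class are unchanged by field extension. The hypothesis of Theorem \ref{Thm:res} is also preserved, because
\begin{equation}\label{eq:jac}
 (\ad (x+\lambda y))^2=(\ad x)^2+\lambda \ad [x,y]+\lambda^2(\ad y)^2 .
\end{equation}
So we assume that $\kk$ is algebraically closed.

For operators we write $[S,T]=ST+TS$. The lower central series is $\fg^1=\fg$, $\fg^{i+1}=[\fg,\fg^i]$. It satisfies $[\fg^i,\fg^j]\subset \fg^{i+j}$, and the class is the least $c$ with $\fg^{c+1}=0$. The number $1$ counts as a power of two.

\section{Periodic Complexes of Lie Algebras}

This section begins with a lower bound for the fiber homology of a periodic complex in terms of its annihilator. We then construct such complexes from a nilpotent Lie algebra and compute enough of their annihilators to apply the bound.

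\subsection{Periodic Complexes}
Let $R$ be a commutative $\kk$-algebra. A {\em periodic complex} over $R$, also called a differential module, is an $R$-module $P$ with an endomorphism $Q$ such that $Q^2=0$. We think of it as the complex
\[ \cdots \xrightarrow{Q} P\xrightarrow{Q} P\xrightarrow{Q} \cdots . \]
Its homology is $H(P)=\Ker Q/\operatorname{Im} Q$, and $h(P)$ denotes the length of $H(P)$. We call $P$ {\em finite free} if it is so as an $R$-module. Since $2=0$, a tensor product of periodic complexes is a periodic complex with differential $Q\ot 1+1\ot Q'$.

An endomorphism of $P$ is {\em null-homotopic} if it has the form $[Q,S]$ with $S$ an $R$-linear map. Such an endomorphism commutes with $Q$, so
\begin{equation}\label{eq:power}
 [Q,S]^e=\bigl[Q,\ S\,[Q,S]^{e-1}\bigr] \qquad (e\ge 1)
\end{equation}
is again null-homotopic. We call $P$ {\em contractible} if its identity is null-homotopic.

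Over a regular local ring, a finite free periodic complex with zero homology is contractible. To see this, put $Z=\Ker Q$. The exact sequence $0\to Z\to P\to Z\to 0$ shows that $Z$ is a syzygy of arbitrarily high order. Hence $Z$ is free and the sequence splits.

\begin{Lemma}[VandeBogert]\label{Lem:square}
Let $R$ be a regular local ring of characteristic two and dimension $N$. Let $P$ be a finite free periodic complex over $R$ with $0<h(P)<\infty$. Then
\[ h(P\ot_R P)\ \ge\ 2^N h(P). \]
\end{Lemma}

\begin{proof}
A {\em free flag} on $P$ is a finite filtration with finite free subquotients which is strictly lowered by $Q$. When $P$ has a free flag, the inequality is established in the proof of \cite[Theorem 2.8]{V}.

In general, \cite[Lemma 3.1]{V} gives a quasi-isomorphism $X\to P$, where $X$ is finite free and has a free flag. Its cone is finite free with zero homology, hence contractible. So $X$ and $P$ are homotopy equivalent, and so are $X\ot X$ and $P\ot P$.
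\end{proof}

The use of tensor squares to bound ranks goes back to Walker \cite{W}. In \cite{V} the matching upper bound for $h(P\ot P)$ comes from a flag. Our complexes have no evident flag of the required rank, so we use an annihilator in its place.

\begin{Prop}\label{Prop:rank}
Let $R$ be the localization of $\kk[\chi_1,\dots,\chi_N]$ at the origin. Let $P$ be a finite free periodic complex over $R$ with $r:=h(P\ot_R\kk)\neq 0$, and let $t$ be a power of two. Suppose that $f_1,\dots,f_N$ lie in the maximal ideal of $R$, that they act null-homotopically on $P$, and that $R/(f_1,\dots,f_N)$ has length at most $t^N$. Then
\[ r\ \ge\ 2^{N/t}. \]
\end{Prop}

\begin{proof}
The $f_i$ act null-homotopically on every positive tensor power of $P$, so all these powers have homology of finite length. Since $r\ne 0$, the complex $P$ is not contractible, and thus $h(P)\ge 1$. Put $T=P^{\ot t}$. Repeated use of Lemma \ref{Lem:square} gives $h(T)\ge t^N$.

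The elements $f_i$ form a system of parameters of $R$, hence a regular sequence. Let $T_i=T/(f_1,\dots,f_i)T$. We have exact sequences
\[ 0\to T_{i-1}\xrightarrow{f_i} T_{i-1}\to T_i\to 0 \]
in which $f_i$ is zero on homology. Therefore $h(T_i)=2h(T_{i-1})$, and
\[ h(T_N)=2^N h(T)\ \ge\ 2^N t^N . \]

On the other hand, a composition series of $R/(f_1,\dots,f_N)$ filters $T_N$ with at most $t^N$ subquotients, each isomorphic to $T\ot_R\kk$. By the K\"unneth formula, $h(T\ot_R\kk)=r^t$. So $h(T_N)\le t^N r^t$, and we conclude that $r^t\ge 2^N$.
\end{proof}

\subsection{Twisted Chevalley--Eilenberg Complex}\label{Sec:twist}
Let $\fg$ be a Lie algebra and let $A=\bigwedge^\bullet \fg^*$. This is a commutative algebra in which every element without constant term has square zero. We denote an element of $A$ and the operator of multiplication by it by the same symbol.

Let $d$ be the Chevalley--Eilenberg differential, let $\iota_x$ be the contraction by $x\in\fg$, and let $L_x=[d,\iota_x]$. These operators are derivations of $A$, and
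\[ \iota_x^2=0,\qquad [\iota_x,\iota_y]=0,\qquad [L_x,\iota_y]=\iota_{[x,y]},\qquad L_x(\eta)=\eta\circ\ad x \quad (\eta\in\fg^*). \]

Fix $\xi\in\fg^*$ and let $\omega=d(\xi)\in\bigwedge^2\fg^*$. Since $d(\omega)=0$ and $\omega^2=0$, the operator
\[ D:=d+\omega \]
makes $A$ a periodic complex over $\kk$. We write
\[ h(\fg,\xi):=\dim H(A,D), \]
so that $h(\fg,0)=b(\fg)$. For $x\in\fg$ define
\[ M_x:=[D,\iota_x]=L_x+\xi\circ\ad x, \qquad u(x):=\iota_x+\xi(x). \]
The operators $\iota_x$ and $u(y)$ all commute with one another, and $u(x)^2=\xi(x)^2$. Each $M_x$ commutes with $D$.

\begin{Lemma}\label{Lem:rel}
Let $x,y\in\fg$ and let $e$ be a power of two. The following hold.
\begin{enumerate}
\item $[M_x^e,\iota_y]=[M_x^e,u(y)]=u\bigl((\ad x)^e y\bigr)$.
\item $[M_x,M_y]=M_{[x,y]}$.
\item If $(\ad x)^e=\ad z$ with $z\in\fg$, then $M_x^e=M_z$. In particular, $(\ad x)^e=0$ implies $M_x^e=0$.
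\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $e=1$ we have $[M_x,\iota_y]=\iota_{[x,y]}+\xi([x,y])=u([x,y])$, and $u(y)$ differs from $\iota_y$ by a scalar. The general case follows from the identity $[S^2,T]=[S,[S,T]]$.

(2) Since $M_x$ commutes with $D$, we get
\[ [M_x,M_y]=[D,[M_x,\iota_y]]=[D,u([x,y])]=M_{[x,y]}. \]

(3) If $\partial$ is a derivation of $A$ and $\eta\in\fg^*$, then $\partial^2$ is a derivation and $(\partial+\eta)^2=\partial^2+\partial(\eta)$. By induction, $L_x^e$ is the derivation extending the transpose of $(\ad x)^e$, and $M_x^e=L_x^e+\xi\circ(\ad x)^e$.
\end{proof}

\subsection{Subalgebras and Quotients}
For $\xi=0$, the first formula in the next lemma comes from Dixmier's exact sequence \cite{Dix}. The same argument works after twisting.

\begin{Lemma}\label{Lem:dix}
Let $\fg'$ be an ideal of codimension one in $\fg$, let $x\in\fg\setminus\fg'$, and let $\xi'=\xi|_{\fg'}$. Denote by $(A',D')$ the twisted complex of $(\fg',\xi')$. Then $M_x$ induces an endomorphism of $H(A',D')$, and
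\[ h(\fg,\xi)=2\dim\Ker\bigl(M_x: H(A',D')\to H(A',D')\bigr). \]
If $(\ad x)^q=0$ for a power of two $q$, then
\[ h(\fg,\xi)\ \ge\ \frac{2}{q}\,h(\fg',\xi'). \]
\end{Lemma}

\begin{proof}
Choose $\alpha\in\fg^*$ with $\alpha(x)=1$ and $\alpha(\fg')=0$. Then $d(\alpha)=0$ and $L_x(\alpha)=0$, so multiplication by $\alpha$ commutes with $D$ and $M_x$. In particular $M_x$ acts on $A'=A/\alpha A$. We have an exact sequence of periodic complexes
\[ 0\to A'\xrightarrow{\alpha} A\to A'\to 0 . \]
Lift a cycle of $A'$ to an element $a\in A$ with $\iota_x a=0$. Since $Da\in\alpha A$, we have
\[ Da=\alpha\,\iota_x Da=\alpha\, M_x a . \]
Thus the connecting map is $M_x$. Its kernel and cokernel have the same dimension, which proves the first formula.

If $(\ad x)^q=0$, then $M_x^q=0$ by Lemma \ref{Lem:rel} (3). So the kernel has dimension at least $h(\fg',\xi')/q$.
\end{proof}

\begin{Cor}\label{Cor:basic}
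Let $\fg$ be nilpotent.
\begin{enumerate}
\item For every $\xi\in\fg^*$ we have $0<h(\fg,\xi)\le b(\fg)$.
\item Let $q$ be a power of two such that $(\ad x)^q=0$ for all $x\in\fg$. If $\fg'$ is a subalgebra of codimension $l$, then $b(\fg)\ge (2/q)^l\, b(\fg')$.
\item If $I$ is an ideal of $\fg$, then $b(\fg)\ge b(\fg/I)$.
\end{enumerate}
\end{Cor}

\begin{proof}
A proper subalgebra of a nilpotent Lie algebra is strictly contained in its normalizer. So every subalgebra is joined to $\fg$ by a chain of subalgebras, each an ideal of codimension one in the next. Applying Lemma \ref{Lem:dix} along such a chain with $\xi=0$ gives (2). Applying it along a chain which starts at the zero subalgebra gives $h(\fg,\xi)>0$.

For $\lambda\in\kk^\times$, conjugate $D$ by the automorphism of $A$ which is $\lambda^i$ on $\bigwedge^i\fg^*$. The result is $\lambda(d+\lambda\omega)$. Hence $d+\lambda\omega$ has the same rank as $D$ for all $\lambda\ne0$. By semicontinuity this rank is at least the rank of $d$. So $h(\fg,\xi)\le b(\fg)$, which completes (1).

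Every nonzero ideal of $\fg$ meets the center. So for (3) we may assume by induction that $I=\kk z$ with $z\neq 0$ central. The Chevalley--Eilenberg complex of $\fg/I$ is $\bar A=\Ker\iota_z$, and
\[ 0\to\bar A\to A\xrightarrow{\iota_z}\bar A\to 0 \]
is an exact sequence for the differential $d$. If $\eta\in\fg^*$ satisfies $\eta(z)=1$, the connecting map is multiplication by $d(\eta)\in\bar A$. This map has square zero. So its kernel and its cokernel both have dimension at least $b(\fg/I)/2$.
\end{proof}

\subsection{The Complex of the Center}
We first apply Proposition \ref{Prop:rank} to the Cartan model of the center. The result is a weak form of the inequality $b(\fg)\ge 2^{\dim Z(\fg)}$ predicted by Halperin's toral rank conjecture, and it is enough for our purpose.

\begin{Lemma}\label{Lem:center}
If the center of $\fg$ contains linearly independent elements $z_1,\dots,z_N$, then $b(\fg)\ge 2^{N/2}$.
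\end{Lemma}

\begin{proof}
Let $R$ be as in Proposition \ref{Prop:rank}. On $P=A\ot_\kk R$ put $Q=d+\sum_i\chi_i\iota_{z_i}$. Then $Q^2=0$, because $L_{z_i}=0$. Also $h(P\ot_R\kk)=b(\fg)\ne0$.

Choose $\eta_i\in\fg^*$ with $\eta_i(z_j)=\delta_{ij}$. Then
\[ [Q,\eta_i]^2=(d(\eta_i)+\chi_i)^2=\chi_i^2 . \]
By \eqref{eq:power}, each $\chi_i^2$ is null-homotopic. Now apply Proposition \ref{Prop:rank} with $f_i=\chi_i^2$ and $t=2$.
\end{proof}

\subsection{The Complex of an Abelian Ideal}
If $y$ is not central, then $\iota_y$ does not commute with $D$. For $y$ in an abelian ideal, however, the product $\iota_yM_y$ does. When $\xi=0$, operators of this kind are familiar from the cohomology of restricted Lie algebras; see May \cite{May}. The role of the twist is to make the resulting complex exact off the origin.

\begin{Prop}\label{Prop:orbit}
Let $\fg$ be nilpotent, let $\fa$ be an abelian ideal, let $\xi\in\fg^*$, and let $q\ge2$ be a power of two. Suppose that $x_1,\dots,x_\rho\in\fg$ and $y_1,\dots,y_\rho\in\fa$ satisfy
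\[ (\ad x_i)^q=0,\qquad \xi([x_i,y_j])=\delta_{ij}. \]
Then
\[ b(\fg)\ \ge\ h(\fg,\xi)\ \ge\ 2^{2\rho/q}. \]
\end{Prop}

\begin{proof}
{\em Step 1: the complex.}
Since $\fa$ is abelian, Lemma \ref{Lem:rel} (1) and (2) show that the operators $\iota_y$ and $M_{y'}$, for $y,y'\in\fa$, all commute with one another. Since $\fa$ is also an ideal, $(\ad y)^2=0$ for $y\in\fa$. So $M_y^2=0$ by Lemma \ref{Lem:rel} (3).

It follows that the operators $s_j:=\iota_{y_j}M_{y_j}$ commute with one another and satisfy
\[ s_j^2=0,\qquad [D,s_j]=M_{y_j}^2=0 . \]
Let $R$ be the localization of $\kk[\chi_1,\dots,\chi_\rho]$ at the origin. Then
\[ P:=A\ot_\kk R,\qquad Q:=D+\sum_{j=1}^\rho\chi_j s_j \]
is a finite free periodic complex. By Corollary \ref{Cor:basic} (1),
\begin{equation}\label{eq:fiber}
 0<h(P\ot_R\kk)=h(\fg,\xi)\le b(\fg).
\end{equation}

\medskip
{\em Step 2: the annihilator.}
Fix $x\in\fg$. For a power of two $e$, define an operator $B_e$ on $P$ and a linear form $\mu_e\in R$ by
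\[ B_e:=\sum_j\chi_j\,\iota_{y_j}\,u\bigl((\ad x)^e y_j\bigr),\qquad
 \mu_e:=\sum_j\xi\bigl((\ad x)^e y_j\bigr)^2\,\chi_j . \]
By Lemma \ref{Lem:rel} (1), we have $[s_j,\iota_x]=\iota_{y_j}u([x,y_j])$. Hence
\[ [Q,\iota_x]=M_x+B_1 . \]

The summands of $B_e$ commute and have square zero, so $B_e^2=0$. The Leibniz rule and Lemma \ref{Lem:rel} (1) give
\begin{align*}
 [M_x^e,B_e]&=\sum_j\chi_j\Bigl(u\bigl((\ad x)^e y_j\bigr)^2+\iota_{y_j}\,u\bigl((\ad x)^{2e}y_j\bigr)\Bigr)\\
 &=\mu_e+B_{2e}.
\end{align*}
Therefore
\[ (M_x^e+B_e)^2=M_x^{2e}+B_{2e}+\mu_e . \]
The $\mu_e$ are scalars, so squaring repeatedly yields
\begin{equation}\label{eq:additive}
 [Q,\iota_x]^q=M_x^q+B_q+\mu_1^{q/2}+\mu_2^{q/4}+\cdots+\mu_{q/2}.
\end{equation}

Now take $x=x_i$. Then $M_x^q=0$, $B_q=0$, and $\mu_1=\chi_i$. So the right hand side of \eqref{eq:additive} is a polynomial without constant term, of the form
\[ f_i=\chi_i^{q/2}+(\text{terms of total degree less than } q/2). \]
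By \eqref{eq:power}, $f_i$ acts null-homotopically on $P$.

\medskip
{\em Step 3: conclusion.}
By induction on the total degree, the quotient
\[ \kk[\chi_1,\dots,\chi_\rho]/(f_1,\dots,f_\rho) \]
is spanned by the monomials whose exponents are all less than $q/2$. So its localization $R/(f_1,\dots,f_\rho)$ has length at most $(q/2)^\rho$. The assertion follows from \eqref{eq:fiber} and Proposition \ref{Prop:rank} with $N=\rho$ and $t=q/2$.
\end{proof}

\section{Growth of Total Betti Numbers}

We now apply the preceding bounds to the layers of the lower central series. Throughout this section $\fg$ is nilpotent of dimension $n$.

\begin{Rmk}
Several families have been studied in characteristic two. Sk\"oldberg \cite{Sk} computes the Betti numbers of the Heisenberg algebras. Tsartsaflis \cite{Ts} and Nikolayevsky and Tsartsaflis \cite{NT} treat certain Lie algebras of maximal class. Lampret and Vavpeti\v{c} \cite{LV} study torsion in the integral homology of the strictly upper triangular matrices. The center is one-dimensional in the finite dimensional members of all these families. So no bound in terms of the center alone, such as Lemma \ref{Lem:center}, can give Theorem \ref{Thm:main}.
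\end{Rmk}

\subsection{Generic Linear Forms}
The following lemma is the argument by which Duflo and Vergne \cite{DV} show that generic coadjoint stabilizers are abelian.

\begin{Lemma}\label{Lem:generic}
Let $U$ and $V$ be linear subspaces of $\fg$. Choose $\xi\in\fg^*$ for which the pairing
\[ U\times V\to\kk,\qquad (x,y)\mapsto\xi([x,y]) \]
has the largest possible rank $\rho$. Let $U_\xi\subset U$ and $V_\xi\subset V$ be its left and right kernels. Then $[U_\xi,V_\xi]=0$.
\end{Lemma}

\begin{proof}
Choose $x_1,\dots,x_\rho\in U$ and $y_1,\dots,y_\rho\in V$ with $\xi([x_i,y_j])=\delta_{ij}$. Let $x_0\in U_\xi$, $y_0\in V_\xi$, and $\eta\in\fg^*$. By the maximality of $\rho$,
\[ \det\bigl((\xi+\lambda\eta)([x_i,y_j])\bigr)_{0\le i,j\le\rho}=0\qquad\text{for all }\lambda\in\kk . \]
The coefficient of $\lambda$ in this polynomial is $\eta([x_0,y_0])$. As $\eta$ is arbitrary, we get $[x_0,y_0]=0$.
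\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}

\subsubsection{Set-up}
Put $\beta:=\log_2 b(\fg)$. Let
\[ n_j:=\dim\fg/\fg^{2^j}\quad\text{for } j\ge 1,\qquad n_j:=0\quad\text{for } j\le0 . \]
The sequence $n_j$ is nondecreasing, and $n_J=n$ because $2^J>c$.

\begin{Lemma}\label{Lem:rec}
For all integers $j\ge1$ and $s\ge2$,
\[ n_j-n_{j-1}\ \le\ s2^s\beta+2(j-1)\,n_{j-s}. \]
\end{Lemma}

\begin{proof}
Let $\bar\fg=\fg/\fg^{2^j}$. By Corollary \ref{Cor:basic} (3), we have $\log_2 b(\bar\fg)\le\beta$. Put $w=\max(1,2^{j-s})$ and consider the ideals
\[ \fa:=\bar\fg^{\,2^{j-1}}\ \subset\ \fu:=\bar\fg^{\,w}\ \subset\ \bar\fg . \]
The ideal $\fa$ is abelian of dimension $m:=n_j-n_{j-1}$, and $\fu$ has codimension $n_{j-s}$ in $\bar\fg$. Since $\bar\fg^{\,2^j}=0$ and $2^sw\ge2^j$, the following identities hold on $\bar\fg$:
\begin{equation}\label{eq:orders}
 (\ad x)^{2^s}=0\quad (x\in\fu),\qquad (\ad x)^{2^j}=0\quad (x\in\bar\fg).
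\end{equation}

Choose $\xi\in\bar\fg^*$ for which the pairing $\xi([\ ,\ ])$ on $\fu\times\fa$ has maximal rank $\rho$. Proposition \ref{Prop:orbit}, applied to $\bar\fg$ with $q=2^s$, gives
\begin{equation}\label{eq:first}
 \rho\ \le\ 2^{s-1}\beta .
\end{equation}

The left kernel
\[ \fu_\xi=\{x\in\fu : \xi([x,\fa])=0\} \]
has codimension $\rho$ in $\fu$. It is a subalgebra, by the Jacobi identity and the fact that $\fa$ is an ideal. It contains $\fa$, since $\fa$ is abelian. The right kernel $\fa_\xi\subset\fa$ has dimension $m-\rho$, and by Lemma \ref{Lem:generic} it lies in the center of $\fu_\xi$. So Lemma \ref{Lem:center} gives
\[ \log_2 b(\fu_\xi)\ \ge\ \frac{m-\rho}{2}. \]

Apply Corollary \ref{Cor:basic} (2) to $\fu_\xi\subset\fu$ with $q=2^s$, and then to $\fu\subset\bar\fg$ with $q=2^j$. Both applications are allowed by \eqref{eq:orders}. We obtain
\begin{equation}\label{eq:second}
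 \beta\ \ge\ \frac{m-\rho}{2}-(s-1)\rho-(j-1)\,n_{j-s}.
\end{equation}
Combining \eqref{eq:first} and \eqref{eq:second}, we find
\begin{align*}
 m&\le 2\beta+(2s-1)\rho+2(j-1)\,n_{j-s}\\
 &\le\bigl(s2^s+2-2^{s-1}\bigr)\beta+2(j-1)\,n_{j-s}.
\end{align*}
Since $s\ge2$, we have $2-2^{s-1}\le 0$, and the lemma follows.
\end{proof}

\subsubsection{Solving the recursion}
Fix an integer $s\ge2$. For $1\le j\le J$, sum the inequalities of Lemma \ref{Lem:rec} for the indices $1,\dots,j$. By monotonicity this gives
\[ n_j\ \le\ Js2^s\beta+(J^2-J)\,n_{j-s}. \]
Let $l=\lceil J/s\rceil$, so that $n_{J-ls}=0$. Iterating the last inequality from $j=J$, we get
\begin{align*}
 n&\le Js2^s\beta\sum_{i=0}^{l-1}(J^2-J)^i\\
 &\le Js2^s\beta\,(J^2-J+1)^{l-1}\\
 &\le Js2^s J^{2J/s}\,\beta .
\end{align*}
The second inequality is from the binomial theorem. The third uses $J^2-J+1\le J^2$ and $l-1\le J/s$.

Finally put $\sigma=\sqrt{2J\log_2J}$ and $s=\lceil\sigma\rceil$. Since $J\ge2$, we have $2\le s\le2J$. Moreover,
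\[ 2^s\le2^{\sigma+1},\qquad J^{2J/s}=2^{\sigma^2/s}\le2^\sigma . \]
Hence $n\le4J^2\,2^{2\sigma}\beta$, which is the inequality of Theorem \ref{Thm:main}. \qed

\subsection{Proof of Theorem \ref{Thm:res}}
For each $x\in\fg$ choose $x'\in\fg$ with $\ad x'=(\ad x)^2$. It is unique modulo the center. Choose $\xi\in\fg^*$ for which the alternating form $\xi([\ ,\ ])$ on $\fg$ has maximal rank $2\rho$. We will show that
\begin{equation}\label{eq:two}
 b(\fg)\ge2^{\rho}\qquad\text{and}\qquad b(\fg)\ge2^{n-2\rho}.
\end{equation}
Together these give $b(\fg)^3\ge2^n$, as required.

\subsubsection{The first inequality}
In the notation of \S\ref{Sec:twist}, put
\[ S_x:=\iota_xM_x+\iota_{x'} . \]
By Lemma \ref{Lem:rel} (3), we have $[D,S_x]=M_x^2+M_{x'}=0$. So $S_x$ acts on $H(A,D)$.

For $x,y\in\fg$, let $C:=[S_x,\iota_y]=\iota_x\,u([x,y])$. Then $[S_x,M_y]=[D,C]$, and
\begin{align*}
 [S_x,S_y]&=CM_y+\iota_y[D,C]+\iota_x\,u([x,y'])\\
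 &=[D,\iota_yC]+[M_y,C]+\iota_x\,u([x,y'])\\
 &=[D,\iota_yC]+\xi([x,y])^2 .
\end{align*}
The first two equalities are the Leibniz rule. For the last one, Lemma \ref{Lem:rel} (1) gives
\[ [M_y,C]=u([x,y])^2+\iota_x\,u([y,[y,x]]), \]
and $[y,[y,x]]=[x,y']$. Thus $[S_x,S_y]=\xi([x,y])^2$ on $H(A,D)$.

Choose $x_1,\dots,x_\rho,y_1,\dots,y_\rho\in\fg$ with
\[ \xi([x_i,y_j])=\delta_{ij},\qquad \xi([x_i,x_j])=\xi([y_i,y_j])=0 . \]
The space $H(A,D)$ is nonzero by Corollary \ref{Cor:basic} (1). The operators $S_{x_i}$ commute on it, so they have a common eigenvector $v$, say with eigenvalues $\lambda_i$. For $I\subset\{1,\dots,\rho\}$ put
\[ v_I=\Bigl(\prod_{j\in I}S_{y_j}\Bigr)v . \]
The operator $S_{x_i}+\lambda_i$ sends $v_I$ to $v_{I\setminus\{i\}}$ if $i\in I$, and to $0$ otherwise.

Suppose that there is a nontrivial linear relation among the $v_I$. Take a maximal set $I$ occurring in it and apply $\prod_{i\in I}(S_{x_i}+\lambda_i)$. This gives $v=0$, a contradiction. Hence $b(\fg)\ge h(\fg,\xi)\ge2^\rho$.

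\subsubsection{The second inequality}
Call a subalgebra $\fu\subset\fg$ {\em closed} if it contains the center of $\fg$ and $x'\in\fu$ for all $x\in\fu$. We claim that $b(\fg)\ge b(\fu)$ for every closed $\fu$.

We argue by induction on the codimension. Suppose that $\fu\ne\fg$, and choose $x\notin\fu$ in the normalizer of $\fu$. The sequence $x,x',x'',\dots$ stays in the normalizer. It eventually lies in the center, because $\ad x$ is nilpotent. Replacing $x$ by the last term outside $\fu$, we may assume that $x'\in\fu$. Then $\fu_1:=\fu+\kk x$ is closed by \eqref{eq:jac}, and it contains $\fu$ as an ideal of codimension one.

On $\bigwedge^\bullet\fu^*$ we have $L_x^2=L_{x'}=[d,\iota_{x'}]$. So $L_x^2$ vanishes on $H^*(\fu,\kk)$. The first formula of Lemma \ref{Lem:dix}, with the zero linear form, now gives $b(\fu_1)\ge b(\fu)$. This proves the claim.

The kernel $\fg_\xi$ of the form $\xi([\ ,\ ])$ contains the center. It is closed, since
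\[ \xi([x',y])=\xi([x,[x,y]])=0\qquad (x\in\fg_\xi,\ y\in\fg). \]
It is abelian by Lemma \ref{Lem:generic}, and its dimension is $n-2\rho$. Therefore $b(\fg)\ge b(\fg_\xi)=2^{n-2\rho}$. This proves \eqref{eq:two}, and with it Theorem \ref{Thm:res}. \qed

\end{document}
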